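\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title{Delocalization by Path Reversal\\
for Random Schr\"odinger Operators on Tree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two criteria of Aizenman and Warzel for absolutely
continuous (\emph{ac}) spectrum of the operator $T+\lambda V$ on a regular tree
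of branching number $K$. Both follow from one alternative: at almost every energy
in the spectrum, either $\Im G(0,0;E+i0)>0$ almost surely, or
$\E|G(0,x;E+i0)|^s\le C_sK^{-s|x|}$ for all $s\in(0,1)$. The proof combines an
inclusion--exclusion bound for independent events with a change of variables
which reverses a path. The only requirement on the \emph{iid} potential is a
bounded probability density. In particular, the free energy criterion extends to
bounded potentials.
\end{abstract}

\section{Introduction}

\subsection{The topic of this article}

Let $\T$ be a rooted tree in which each vertex has $K\ge2$ forward neighbors. We
consider on $\ell^2(\T)$ the operator
\begin{equation}\label{eq:H}
  H_\lambda \ =\ T+\lambda V ,
\end{equation}
where $T$ is the adjacency operator and $V$ is an \emph{iid} random potential.
Aizenman and Warzel~\cite{AW} proved that \emph{ac} spectrum is present at those
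energies in the spectrum at which the Green function decays more slowly than the
spheres of $\T$ grow. Their theorem has two versions. In the first, the decay is
measured by a Lyapunov exponent. In the second, which is sharper and was proved
for densities that are positive on the whole line, it is measured by fractional
moments.

We derive both versions by one elementary argument. It assumes that the Green
function is real at the given energy, and has three main points.
\begin{enumerate}
\item A path of length $n$ amplifies a small imaginary part with probability at
most $K^{-n}$, in a sense made precise in Lemma~\ref{lem:branch}. Otherwise,
large imaginary parts would be more frequent at the root than at the other
vertices, although all have the same distribution.
\item Reversing a path inverts the product of the Green functions along it. A
path followed by a reversed path can therefore amplify even if the first of the
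two attenuates. This turns the bound in 1.\ into a weak-$L^1$ bound, from which
the fractional moments are read off.
\item To join two paths one needs the effective potential on a path to have a
positive density. This holds at all but countably many of the energies in the
spectrum at which the Green function is real, even for bounded $V$.
\end{enumerate}

\subsection{Past results and what is simplified here}

\subsubsection{Rigorous results}

The persistence of \emph{ac} spectrum at weak disorder within
$(-2\sqrt K,2\sqrt K)$ was proved by Klein~\cite{Kl}. Other proofs were given
in~\cite{ASW,FHS}, and short ones recently in~\cite{JLW,JL}. The criteria
of~\cite{AW} are not limited to weak disorder or to that interval. They are an
input to the large-$K$ analysis of Bapst~\cite{Ba}, to the proof of a mobility
edge by Aggarwal and Lopatto~\cite{AL}, and to the weak disorder results of
Drogin and Smart~\cite{DS}.

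The proof in~\cite{AW} counts the resonant sites on a large sphere. The mean of
their number is bounded below, and its second moment is bounded above through a
two-site estimate on Green functions. The outcome is then compared with a
tightness property of $\Im G$. These steps rest on sub- and supermultiplicativity
of the fractional moments. The free energy criterion also uses a large deviation
principle along all initial segments of a path, and a thinned sphere. The method
was extended to the Bethe strip in~\cite{Sh}; see also the
monograph~\cite{AWbook}. A streamlined version for general graphs appears
in~\cite{AWboost}. On trees it uses the Lyapunov condition and yields continuous
spectrum.

The present proof needs none of the estimates just listed, nor positivity of the
density of states. From~\cite{AW} we keep the zero-one law, whose short proof is
repeated below, and the idea of comparing percentiles of $\Im G$ across
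generations through the inequality~\eqref{eq:Imiter}.

\subsubsection{The sources of the method}

The stability of the real solution of the tree recursion was first studied by
Abou-Chacra, Anderson and Thouless~\cite{AAT}, who found a reflection symmetry of
the linearized equation. Altshuler, Ioffe and Kravtsov \cite[App.~B]{AIK},
\cite{KAI} expressed it as a symmetry under inversion for products of real Green
functions along a long path; see also~\cite{PPPRS}. The
identity~\eqref{eq:reversal} below is an exact, finite-length form of their
observation. The transfer kernel in~\eqref{eq:density} goes back to~\cite{AAT}
and is central in~\cite{Ba,AL}. The linearization at small probability in
Lemma~\ref{lem:branch} is familiar from branching processes and smoothing
transforms, cf.~\cite{DL}. What we believe to be new is the form of that lemma,
its combination with the symmetry, and the treatment of bounded potentials.

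\section{Statement of the results}

\subsection{The setup}

Throughout, $\lambda>0$ and the following is assumed of~\eqref{eq:H}.
\begin{enumerate}
\item[A:] $T$ is the adjacency operator of the regular rooted tree $\T$, with
root $0$ and branching number $K\ge2$.
\item[B:] The variables $V(x)$, $x\in\T$, are independent and have a common
probability density $\varrho\in L^\infty(\R)$.
\end{enumerate}
The almost-sure spectrum of $H_\lambda$ is the set (cf.~\cite{AW,AWbook})
\begin{equation}\label{eq:Sigma}
  \Sigma_\lambda\ :=\ [-2\sqrt K,2\sqrt K]+\lambda\supp\varrho .
\end{equation}
In the proofs, \eqref{eq:Sigma} serves just as a definition. We write
$|x|:=\dist(0,x)$ and
$G(x,y;\zeta):=\langle\delta_x,(H_\lambda-\zeta)^{-1}\delta_y\rangle$.

\subsection{The criteria for ac spectrum}

\begin{theorem}\label{thm:main}
Under Assumptions A and B, at Lebesgue-almost every $E\in\Sigma_\lambda$ at least
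one of the following statements holds.
\begin{enumerate}
\item Almost surely
\begin{equation}\label{eq:ac}
  \Im G(0,0;E+i0)\ >\ 0 .
\end{equation}
\item For each $s\in(0,1)$ there is $C_s(E)<\infty$ such that for all $x\in\T$
\begin{equation}\label{eq:decay}
  \E\,|G(0,x;E+i0)|^s\ \le\ C_s(E)\,K^{-s|x|} .
\end{equation}
\end{enumerate}
\end{theorem}

Recall that $\pi^{-1}\Im G(0,0;E+i0)$ is the density of the \emph{ac} part of the
spectral measure of $\delta_0$. The criteria of~\cite{AW} are phrased in terms of
the Lyapunov exponent and the free energy function,
\begin{align*}
  L_\lambda(E)&:=-\E\log|G(0,0;E+i0)| ,\\
  \varphi_\lambda(s;E)&:=\limsup_{|x|\to\infty}\frac1{|x|}
      \log\E\,|G(0,x;E+i0)|^s ,\qquad 0<s<1 ,
\end{align*}
with $\varphi_\lambda(1;E):=\limsup_{s\uparrow1}\varphi_\lambda(s;E)$. Under the
assumptions of~\cite{AW} both upper limits are limits, a fact we do not need.

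\begin{corollary}\label{cor:AW}
Under Assumptions A and B, \eqref{eq:ac} holds almost surely at Lebesgue-almost
every $E\in\Sigma_\lambda$ at which
\begin{equation}\label{eq:criteria}
  L_\lambda(E)<\log K\qquad\text{or}\qquad\varphi_\lambda(1;E)>-\log K .
\end{equation}
\end{corollary}

\subsection{Further comments}

\begin{enumerate}
\item Corollary~\ref{cor:AW} contains Theorems~2.1 and~2.5 of~\cite{AW}, the
first read as explained in the next comment. Those theorems also assume a moment
condition and a local regularity condition on $\varrho$. The second further
requires $\varrho$ to be bounded below on compact sets, in which case
$\Sigma_\lambda=\R$. Its extension to compactly supported densities was
anticipated in~\cite{AW} and in \cite[Sec.~1.2]{AL}.

\item Theorem~2.1 of~\cite{AW} is worded for almost every $E\in\R$, while its
proof concerns energies in the spectrum. This restriction is necessary. Let $V$
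be uniform on $[-1,1]$, let $\lambda<(\sqrt K-1)^2/2$, and take
$-(K+1)+\lambda<E<-2\sqrt K-\lambda$. Then $E$ lies below the spectrum, so
$G(0,0;E)$ is real. With $a:=\lambda-E<K+1$ one has $0<H_\lambda-E\le T+a$, and
hence
\[
  G(0,0;E)\ \ge\ \langle\delta_0,(T+a)^{-1}\delta_0\rangle
  \ =\ \frac{2}{a+\sqrt{a^2-4K}}\ >\ \frac1K .
\]
Thus $L_\lambda(E)<\log K$ on an interval on which \eqref{eq:ac} fails.

\item The applications to the phase diagram in~\cite{AW} combine the criteria
with separate estimates on $L_\lambda(E)$, which we do not revisit.
\end{enumerate}

\section{The Green function along a path}

\subsection{Recursion and factorization}

Let $\mathcal N_x^+$ be the set of forward neighbors of $x$, and write
$u\preceq x$ if $u$ lies on the path from $0$ to $x$ (and $u\prec x$ if also
$u\neq x$). Denote by $\Gamma(x;\zeta)$ the diagonal Green function at $x$ of the
restriction of $H_\lambda$ to the forward subtree $\{y:x\preceq y\}$. It is
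measurable with respect to the $\sigma$-algebra $\mathcal F_x$ generated by the
potential on that subtree, and is distributed as
$\Gamma(0;\zeta)=G(0,0;\zeta)$.

For $\Im\zeta>0$ and $y\in\mathcal N_x^+$, the resolvent identity for the removal
of the edge $\{x,y\}$ gives $G(0,y;\zeta)=-G(0,x;\zeta)\Gamma(y;\zeta)$. Iterating
this, and inserting it in the equation
$(H_\lambda-\zeta)G(0,\cdot\,;\zeta)=\delta_0$ at the root of each subtree, one
obtains the standard relations
\begin{align}
  |G(0,x;\zeta)|\ &=\ \prod_{0\preceq u\preceq x}|\Gamma(u;\zeta)| ,
  \label{eq:fact}\\
  \Gamma(x;\zeta)^{-1}\ &=\ \lambda V(x)-\zeta
     -\sum_{y\in\mathcal N_x^+}\Gamma(y;\zeta) .
  \label{eq:rec}
\end{align}
The imaginary part of~\eqref{eq:rec} reads
\begin{equation}\label{eq:Im}
  \Im\Gamma(x;\zeta)\ =\ |\Gamma(x;\zeta)|^2
  \Big(\Im\zeta+\sum_{y\in\mathcal N_x^+}\Im\Gamma(y;\zeta)\Big) .
\end{equation}
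All terms are nonnegative, so that for every $x\in\T$
\begin{equation}\label{eq:Imiter}
  \Im\Gamma(0;\zeta)\ \ge\ \Im\Gamma(x;\zeta)
  \prod_{0\preceq u\prec x}|\Gamma(u;\zeta)|^2 .
\end{equation}

\subsection{The zero-one law}

Call $E\in\R$ \emph{regular} if almost surely all the limits
$\Gamma(x):=\Gamma(x;E+i0)$ exist and are finite. Herglotz functions have finite
boundary values almost everywhere, so by Fubini's theorem almost every $E$ is
regular. At such $E$ the right side of~\eqref{eq:rec} has a finite limit. Hence
$\Gamma(x)\ne0$, and \eqref{eq:fact}--\eqref{eq:Im} hold at $\zeta=E+i0$.

\begin{lemma}[{\cite[Lemma 4.1]{AW}}]\label{lem:01}
At a regular energy, $\PP(\Im\Gamma(0)=0)\in\{0,1\}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Im}, $\Im\Gamma(0)$ vanishes exactly when its $K$ independent copies
$\Im\Gamma(y)$, $y\in\mathcal N_0^+$, all vanish. The probability therefore equals
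its own $K$th power.
\end{proof}

As in~\cite{AW}, we give a name to the case in which \eqref{eq:ac} fails.

\begin{definition}
The \emph{no-ac hypothesis} holds at $E$ if $E$ is regular and $\Gamma(0)$ is
almost surely real.
\end{definition}

\subsection{The effective potential}\label{sec:eff}

Assume the no-ac hypothesis at $E$. Let $\varrho_E$ be the density of
$\lambda V(0)-E$, which is bounded by $M:=\|\varrho\|_\infty/\lambda$.
By~\eqref{eq:rec} the real variable $1/\Gamma(0)$ has a density $r$, and so
$\Gamma(0)$ has the density
\begin{equation}\label{eq:q}
  q(\gamma)\ =\ \gamma^{-2}\,r(1/\gamma) .
\end{equation}
Fix a path $0=x_0,x_1,x_2,\dots$ leading away from the root, and put
\[
  \Gamma_j:=\Gamma(x_j),\qquad
  W_j:=\lambda V(x_j)-E-\sum_{y\in\mathcal N_{x_j}^+\setminus\{x_{j+1}\}}\Gamma(y),
  \qquad g_n:=\prod_{j=0}^{n-1}|\Gamma_j| .
\]
The sequence $(\Gamma_j)$ is stationary, and $g_n=|G(0,x_{n-1};E+i0)|$. The
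\emph{effective potentials} $W_j$ are \emph{iid}, with a density $w$. In terms of
the convolution powers of $q$,
\begin{equation}\label{eq:rw}
  r(a)=\int\varrho_E(a+y)\,q^{*K}(y)\,dy ,\qquad
  w(a)=\int\varrho_E(a+y)\,q^{*(K-1)}(y)\,dy .
\end{equation}
We use these versions of $r$ and $w$. They are bounded by $M$ and, as
convolutions of a bounded with an integrable function, they are continuous.

Along the path the recursion becomes $1/\Gamma_j=W_j-\Gamma_{j+1}$, and
$W_0,\dots,W_{n-1}$ are independent of $\mathcal F_{x_n}$. Consequently, the
conditional law of $(\Gamma_0,\dots,\Gamma_{n-1})$ given $\mathcal F_{x_n}$
depends only on $z=\Gamma_n$. It is
\begin{equation}\label{eq:density}
  \PP^{(n)}_z(d\gamma)\ =\ \prod_{j=0}^{n-1}
  w\big(\gamma_j^{-1}+\gamma_{j+1}\big)\,\frac{d\gamma_j}{\gamma_j^2} ,
  \qquad\gamma_n:=z .
\end{equation}

The location of $E$ enters only through the next statement, whose proof is
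deferred to Section~\ref{sec:pos}. If $\varrho>0$ almost everywhere it is
immediate from~\eqref{eq:rw}, and that section may be skipped.

\begin{lemma}\label{lem:pos}
If the no-ac hypothesis holds at $E$ and
\begin{equation}\label{eq:inside}
  \dist(E,\lambda\supp\varrho)\ <\ 2\sqrt K ,
\end{equation}
then $w(a)>0$ for all $a\in\R$.
\end{lemma}

\section{The delocalization criteria}

\subsection{A conditional proof of the results}

The key estimate is a weak-$L^1$ bound with a cutoff at each end of the path.

\begin{theorem}\label{thm:weak}
Assume the no-ac hypothesis and~\eqref{eq:inside}. For each $R\ge1$ there is
$A_R<\infty$ such that for all $n\ge1$ and $t>0$
\begin{equation}\label{eq:weak}
  \PP\big(g_n>t,\ |\Gamma_0|\le R,\ |\Gamma_{n-1}|\ge R^{-1}\big)
  \ \le\ \frac{A_R\,K^{-n}}{t} .
\end{equation}
\end{theorem}

Before proving it, we deduce the results stated in Section~2.

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:weak}]
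The points of $\Sigma_\lambda$ which violate~\eqref{eq:inside} form a countable
set, since each component of $\R\setminus\lambda\supp\varrho$ contains at most
two of them. By Lemma~\ref{lem:01} it thus suffices to prove~\eqref{eq:decay}
under the assumptions of Theorem~\ref{thm:weak}.

Let $m_n:=\E[g_n^s]$, with $m_0=1$. For $n\ge1$ we bound the contributions to
$m_n$ of three events which cover the probability space.
\begin{enumerate}
\item[(i)] The event $\{|\Gamma_0|\le R,\ |\Gamma_{n-1}|\ge R^{-1}\}$ contributes,
by~\eqref{eq:weak}, at most
\[
  \int_0^\infty s\,t^{s-1}\min\{1,A_RK^{-n}/t\}\,dt\ =\ \frac{A_R^s}{1-s}\,K^{-sn} .
\]
\item[(ii)] The event $\{|\Gamma_{n-1}|<R^{-1}\}$ contributes at most
$R^{-s}m_{n-1}$.
\item[(iii)] Given $\mathcal F_{x_1}$, the variable $1/\Gamma_0=W_0-\Gamma_1$ has
a density bounded by $M$. By stationarity, the event $\{|\Gamma_0|>R\}$ therefore
contributes at most
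\[
  m_{n-1}\,M\int_{|u|<1/R}|u|^{-s}\,du\ =\ \frac{2MR^{s-1}}{1-s}\,m_{n-1} .
\]
\end{enumerate}
Choose $R$ so large that $R^{-s}+2MR^{s-1}/(1-s)\le K^{-s}/2$. Then
\[
  K^{sn}m_n\ \le\ \frac{A_R^s}{1-s}+\frac12\,K^{s(n-1)}m_{n-1} .
\]
Hence $K^{sn}m_n$ is bounded in $n$, which is~\eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AW}]
We check that \eqref{eq:decay} excludes both conditions in~\eqref{eq:criteria}.
It gives $\varphi_\lambda(s;E)\le-s\log K$ for $0<s<1$, and thus
$\varphi_\lambda(1;E)\le-\log K$. It also makes $\log^+|\Gamma(0)|$ integrable,
so by~\eqref{eq:fact} and Jensen's inequality
\[
  -s\,(|x|+1)\,L_\lambda(E)\ =\ \E\log|G(0,x;E+i0)|^s
  \ \le\ \log C_s(E)-s|x|\log K .
\]
Letting $|x|\to\infty$ yields $L_\lambda(E)\ge\log K$.
\end{proof}

\subsection{Heuristics of the reversal mechanism}

The following picture, in which end effects are ignored, motivates the proof of
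Theorem~\ref{thm:weak}. Suppose that $g_n\approx t$ has probability $P$. Path
reversal shows that $g_n\approx1/t$ then has probability about $t^2P$. Placing one
such segment after the other gives $g_{2n}\approx1$ with probability about
$(tP)^2$. By~\eqref{eq:Imiter}, a path of this kind carries an imaginary part to
the root without loss. There are $K^{2n}$ paths of length $2n$, and the mean
number of lossless ones should not exceed one. This suggests $tP\lesssim K^{-n}$.
The next two subsections give the proof.

\subsection{An upper bound on the probability of amplification}

\begin{lemma}\label{lem:branch}
Assume the no-ac hypothesis, and let $n\ge1$ and $R$ be such that
$\PP(|\Gamma_0|\le R)>0$. Then
\begin{equation}\label{eq:branch}
  \kappa\ :=\ \inf_{|z|\le R}\ \PP^{(n)}_z\big(|\Gamma_0|\le R,\ g_n>1\big)
  \ \le\ K^{-n} .
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<p<\PP(|\Gamma_0|\le R)$. For $\eta>0$ the distribution of
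$\Im\Gamma(0;E+i\eta)$ has no atoms. Indeed, by~\eqref{eq:rec} this variable
equals $\Im(\lambda V(0)-\sigma)^{-1}$, where $\sigma$ is independent of $V(0)$ and
$\Im\sigma>0$, and it takes any given value for at most two values of $V(0)$. We
may thus choose a threshold $\xi=\xi(p,\eta)$ for which the events
\[
  I_x\ :=\ \big\{|\Gamma(x)|\le R,\ \Im\Gamma(x;E+i\eta)\ge\xi\big\}
  \ \in\ \mathcal F_x
\]
have probability exactly $p$. For each of the $K^n$ vertices with $|x|=n$ let
\[
  Z_x\ :=\ I_x\cap\Big\{|\Gamma(0)|\le R,\
  \prod_{0\preceq u\prec x}|\Gamma(u;E+i\eta)|\ge1\Big\} .
\]
These events have three properties.
\begin{enumerate}
\item[(i)] $Z_x\subset I_0$, by~\eqref{eq:Imiter}.
\item[(ii)] $\PP(Z_x\cap Z_y)\le\PP(I_x\cap I_y)=p^2$ for $x\ne y$, since the two
forward subtrees are disjoint.
\item[(iii)] $\PP(Z_x)\ge\kappa p-\varepsilon(\eta)$, where
\[
  \varepsilon(\eta)\ :=\ \PP\Big(g_n>1,\ \prod_{j=0}^{n-1}
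  |\Gamma(x_j;E+i\eta)|<1\Big) .
\]
Indeed, by symmetry we may take $x=x_n$, and conditioning on $\mathcal F_{x_n}$
gives $\PP(I_{x_n}\cap\{|\Gamma_0|\le R,\ g_n>1\})\ge\kappa p$.
\end{enumerate}
By inclusion--exclusion,
\[
  p\ =\ \PP(I_0)\ \ge\ \PP\Big(\bigcup_{|x|=n}Z_x\Big)
  \ \ge\ K^n\big(\kappa p-\varepsilon(\eta)\big)-K^{2n}p^2 .
\]
As $\eta\downarrow0$ the product in (iii) converges almost surely to $g_n$, so
$\varepsilon(\eta)\to0$. Therefore $1\ge K^n\kappa-K^{2n}p$, and the claim follows
on letting $p\downarrow0$.
\end{proof}

Note that $n$ stays fixed while $p\downarrow0$. This is why the correlations
between overlapping paths never have to be estimated.

\subsection{Path reversal and the weak-$L^1$ bound}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Lemma~\ref{lem:pos} and the continuity of $w$,
\[
  c\ :=\ \min_{|a|\le2R}w(a)\ >\ 0 .
\]
The positivity of $w$ and~\eqref{eq:density} also give $\PP(|\Gamma_0|\le R)>0$.
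For $\gamma=(\gamma_0,\dots,\gamma_{n-1})\in(\R\setminus\{0\})^n$ put
$g(\gamma):=\prod_{j}|\gamma_j|$, and define
\[
  D:=\big\{|\gamma_0|\le R,\ |\gamma_{n-1}^{-1}|\le R\big\},\qquad
  h(\gamma):=\one_D(\gamma)\prod_{j=0}^{n-2}w\big(\gamma_j^{-1}+\gamma_{j+1}\big),
  \qquad d\beta:=\frac{h}{g^{2}}\,d\gamma .
\]
By~\eqref{eq:density}, the restriction of $\PP_z^{(n)}$ to $D$ is
$w(\gamma_{n-1}^{-1}+z)\,\beta(d\gamma)$. Taking $z=0$ shows that $\beta$ is a
finite measure. Averaging over $z=\Gamma_n$ and using $w\le M$ shows that
\begin{equation}\label{eq:upper}
  \PP\big(g_n>t,\ |\Gamma_0|\le R,\ |\Gamma_{n-1}|\ge R^{-1}\big)
  \ \le\ M\,\beta(g>t) .
\end{equation}

\medskip\noindent\emph{1. Reversing a segment.}
The involution
\[
  \theta(\gamma_0,\dots,\gamma_{n-1})\ :=\ (\gamma_{n-1}^{-1},\dots,\gamma_0^{-1})
\]
preserves $D$ and permutes the numbers $\gamma_j^{-1}+\gamma_{j+1}$,
$0\le j\le n-2$. Hence $h\circ\theta=h$. Moreover $g\circ\theta=1/g$, and the
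Jacobian of $\theta$ has absolute value $g^{-2}$. For every measurable $F\ge0$ the
change of variables $\theta$ thus gives
\begin{equation}\label{eq:reversal}
  \int F(1/g)\,d\beta\ =\ \int F(g)\,h\,d\gamma\ =\ \int F(g)\,g^2\,d\beta .
\end{equation}

\medskip\noindent\emph{2. Joining two segments.}
Write the points of $\R^{2n}$ as $(\gamma,\gamma')$, and abbreviate $g=g(\gamma)$
and $g'=g(\gamma')$. For $|z|\le R$, the restriction of $\PP^{(2n)}_z$ to
$D\times D$ is
\[
  w\big(1/\gamma_{n-1}+\gamma'_0\big)\,w\big(1/\gamma'_{n-1}+z\big)\,
  \beta(d\gamma)\,\beta(d\gamma')\ \ge\ c^2\,\beta(d\gamma)\,\beta(d\gamma') ,
\]
since both arguments of $w$ lie in $[-2R,2R]$. On $D\times D$ one has
$|\gamma_0|\le R$, so Lemma~\ref{lem:branch}, applied with $2n$ in place of $n$,
yields
\begin{equation}\label{eq:join}
  c^2\,(\beta\otimes\beta)(gg'>1)\ \le\ K^{-2n} .
\end{equation}

\medskip\noindent\emph{3. Conclusion.}
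Applying~\eqref{eq:reversal} in the variable $\gamma'$, we obtain
\begin{align*}
  (\beta\otimes\beta)(g>1/g')
  \ &=\ \iint\one_{\{g>g'\}}\,(g')^2\,\beta(d\gamma)\,\beta(d\gamma')\\
  &\ge\ t^2\,(\beta\otimes\beta)(g>g'>t)\ =\ \tfrac12\,t^2\,\beta(g>t)^2 .
\end{align*}
The last equality holds by symmetry in $\gamma$ and $\gamma'$, the set $\{g=g'\}$
being Lebesgue-null. Together with~\eqref{eq:join} this gives
$\beta(g>t)\le\sqrt2\,K^{-n}/(ct)$. In view of~\eqref{eq:upper}, the
bound~\eqref{eq:weak} holds with $A_R=\sqrt2\,M/c$.
\end{proof}

\section{Positivity of the effective density}\label{sec:pos}

It remains to prove Lemma~\ref{lem:pos} for densities which may vanish, such as
those of bounded potentials. The point is that for a suitable constant value of
the potential the recursion is an irrational rotation, which spreads positivity
over the line.

\begin{proof}[Proof of Lemma~\ref{lem:pos}]
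By~\eqref{eq:inside} the interval $(-2\sqrt K,2\sqrt K)$ meets $\supp\varrho_E$.
It therefore has positive mass under $\varrho_E$, and contains uncountably many
points of the support. Choose among them $v=2\sqrt K\cos\alpha$ with $\alpha/\pi$
irrational, and consider on $\R\cup\{\infty\}$ the M\"obius map
\[
  f(u)\ :=\ v-K/u .
\]
Its matrix $\left(\begin{smallmatrix}v&-K\\1&0\end{smallmatrix}\right)$ has the
eigenvalues $\sqrt K e^{\pm i\alpha}$. Thus $f$ is conjugate to an irrational
rotation of the circle, and each of its backward orbits is dense.

The set $U:=\{u\in\R: r(u)>0\}$ is open and nonempty. We claim that
\begin{equation}\label{eq:inv}
  f(U\setminus\{0\})\ \subset\ U .
\end{equation}
Let $u\in U\setminus\{0\}$. By~\eqref{eq:q}, $q$ is positive near $1/u$, and hence
$q^{*K}$ is positive near $K/u$. Since every neighborhood of $v$ has positive mass
under $\varrho_E$, \eqref{eq:rw} gives
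\[
  r(f(u))\ =\ \int\varrho_E(v+y)\,q^{*K}(K/u+y)\,dy\ >\ 0 ,
\]
which proves~\eqref{eq:inv}.

Now let $a\in\R$ lie outside the countable set $\{f^k(0):k\ge1\}$. The points
$f^{-k}(a)$, $k\ge1$, are then all nonzero, and by density one of them lies in
$U$. Repeated use of~\eqref{eq:inv} shows that $a\in U$. Hence $r$, and with it
$q$ and $q^{*(K-1)}$, is positive almost everywhere. By~\eqref{eq:rw}, $w$ is
positive everywhere.
\end{proof}

\end{document}
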